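\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\PM}{\mathbb{P}M}
\newcommand{\bdy}{\partial}
\newcommand{\hM}{\widehat M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hel}{\operatorname{H}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Change of helicity in every codimension]{A formula for the change of helicity under a diffeomorphism in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 57R25; Secondary: 57R40, 53C40}
\keywords{helicity, configuration spaces, normal Euler form, Seifert form}

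\begin{abstract}
Cantarella and Parsley showed that a diffeomorphism between domains in $\R^{2k+1}$ changes the helicity of a closed $(k+1)$-form by a quadratic expression in its fluxes. We compute the change for an arbitrary orientation-preserving diffeomorphism between submanifolds of any codimension. It is an integer quadratic form in the fluxes plus a correction governed by the Euler form of the normal bundle, and it depends on the fluxes alone exactly when that form is preserved. We then answer, in all dimensions, their question of when the helicity of a submanifold is a nontrivial isotopy invariant. In positive even codimension, we find that the ambient diffeomorphisms which preserve helicity are the M\"obius transformations. Finally, we determine in every dimension and codimension which matrices occur in the flux formula. For domains in $\R^{2k+1}$ with $k$ odd, all symmetric integer matrices occur if $k+1$ is a power of two, and exactly those with even diagonal occur otherwise.
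\end{abstract}
\maketitle

\section{Introduction}

Two disjoint $p$-cycles in $\R^{2p+1}$ have a linking number, which Gauss's integral computes. One pulls back the volume form $\omega$ of $S^{2p}$, normalized to have integral $1$, by the map $g(x,y)=(y-x)/|y-x|$, and integrates over the product of the cycles. \emph{Helicity} is the same integral for a cycle which has been spread out into a differential form and is linked with itself.

Let $M$ be a compact oriented smooth $n$-dimensional submanifold of $\R^m$, possibly with boundary. A form on $M$ is \emph{Dirichlet} if its pullback to $\bdy M$ is zero. The $(k,n,m)$-\emph{helicity} of a closed Dirichlet $(k+1)$-form $\alpha$, as defined in \cite[\S6.1]{CP}, is
\[
\Hel(\alpha)=\int_{M\times M}\alpha_x\wedge\alpha_y\wedge g^*\omega ,
\]
where the subscripts denote pullback from the two factors. If $q=m-n$ is the codimension, the degrees match when
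\[
n=2k+q+1,\qquad m=2p+1,\qquad p=k+q .
\]
We keep this notation throughout, and take $k\ge0$ unless we say otherwise. When $q=0$ we give $M$ the orientation of $\R^m$. Helicity vanishes identically for even $p$, so the case of interest is $p$ odd.

The $(1,3,3)$-helicity is the invariant of divergence-free vector fields studied by Woltjer \cite{Wo}, Moffatt \cite{Mo} and Arnold \cite{Ar}. It is unchanged by isotopies, but not by all diffeomorphisms. To describe the change, fix a basis $\tau_1,\dots,\tau_r$ of $H_{k+1}(M,\bdy M;\Z)$ modulo torsion, and call $\Phi_i=\int_{\tau_i}\alpha$ the \emph{fluxes} of $\alpha$. For a diffeomorphism $f\colon M\to M'$ onto another submanifold of $\R^m$, put $\alpha'=(f^{-1})^*\alpha$.

\begin{theorem}[Cantarella and Parsley {\cite[\S5.4]{CP}}]\label{cp}
If $q=0$ and $f$ preserves orientation, then $\Hel(\alpha')-\Hel(\alpha)=\sum_{i,j}c_{ij}\Phi_i\Phi_j$. The matrix $(c_{ij})$ is determined by the action of $f$ on $H_k(\bdy M)$, and is symmetric for odd $k$.
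\end{theorem}

Much less is known in positive codimension. Question 6.1 of \cite{CP} asks for which $(k,n,m)$ helicity is an isotopy invariant, and when it is nontrivial. Invariance for even $k$ is observed there, and the case $(1,5,7)$ is singled out as open. Gerner \cite{Ge} has since treated closed surfaces in $\R^3$. He proved that their helicity depends only on the cohomology class of $\alpha$ and is nontrivial exactly in positive genus, and he computed it on tori. In the degenerate case $k=-1$, helicity is the writhe, which is described by the formula of C\u alug\u areanu \cite{Ca} and White \cite{Wh}. In another direction, Edtmair and Seyfaddini \cite{ES} proved invariance under volume-preserving topological conjugacy for nowhere vanishing exact fields on closed $3$-manifolds. We will stay with smooth maps.

What replaces Theorem~\ref{cp} in higher codimension? Which diffeomorphisms preserve helicity? Which matrices $(c_{ij})$ actually occur? We answer these questions for all $k$ and $q$.

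Let $N$ be the normal bundle of $M$, and let $e$ be the Chern--Weil Euler form of its normal connection. This is a closed $q$-form. It equals $1$ if $q=0$ and vanishes if $q$ is odd. Define $N'$ and $e'$ in the same way on $M'$.

\begin{theorem}\label{main}
Let $p$ be odd, let $f\colon M\to M'$ be an orientation-preserving diffeomorphism, and put $\eps=f^*e'-e$.
\begin{enumerate}
\item Suppose that $f$ preserves the integral Euler class of the normal bundle, as it always does if $q=0$, if $q$ is odd, or if $\bdy M=\emptyset$. Then there are a symmetric integer matrix $(c_{ij})$ and a $(q-1)$-form $\vartheta$ with $d\vartheta=\eps$ such that, for every closed Dirichlet $(k+1)$-form $\alpha$,
\begin{equation}\label{formula}
\Hel(\alpha')-\Hel(\alpha)=\sum_{i,j}c_{ij}\Phi_i\Phi_j+\int_M\alpha\wedge\alpha\wedge\vartheta .
\end{equation}
The integral vanishes if $q$ is zero or odd.
\item For arbitrary $f$, the change is still an integer quadratic form in the fluxes plus an integral over $M$, given by \eqref{general} below.
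\item The change is a function of the fluxes alone if and only if $f^*e'=e$ at every point. It is then $\sum c_{ij}(f)\Phi_i\Phi_j$ for a unique real symmetric matrix $c(f)$, the \emph{flux matrix} of $f$. In particular, $f$ preserves the helicity of every form if and only if $f^*e'=e$ and $c(f)=0$.
\end{enumerate}
\end{theorem}

For $q=0$ this is the formula of Theorem~\ref{cp}, with the same matrix by uniqueness. Our second theorem answers Question 6.1 of \cite{CP}.

\begin{theorem}\label{isotopy}
Let $k\ge-1$ and $n\ge1$.
\begin{enumerate}
\item If $p$ is even, helicity is identically zero.
\item If $p$ is odd and $q$ is zero or odd, helicity is a nontrivial isotopy invariant. For odd $q$ it depends on $\alpha$ only through its fluxes.
\item If $p$ is odd and $q\ge2$ is even, helicity is not an invariant. More precisely, if $\alpha\wedge\alpha\equiv0$ then no isotopy changes $\Hel(\alpha)$. Otherwise $\Hel(\alpha)$ can be changed to any real number by an arbitrarily $C^1$-small isotopy supported in an arbitrarily small ball.
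\end{enumerate}
\end{theorem}

Thus the $(1,5,7)$-helicity is not an invariant. In case (3) helicity is instead a conformal invariant (Corollary~\ref{mobius}).

To say which flux matrices occur, we need a polynomial. Let
\[
\phi(t)=1+t+t^3+t^7+t^{15}+\cdots\in\F[[t]],
\]
and let $\Psi_{k,q}\in\F[s,t_1,\dots,t_q]/(t_1+\dots+t_q)$ be the part of degree $k$ of
\begin{equation}\label{psi}
\phi(s)\prod_{i=1}^q\phi(t_i)\,\phi(t_i+s).
\end{equation}

\begin{theorem}\label{realize}
Fix $k$ and $q$ with $p$ odd. As $M$ and $f$ vary, the flux matrices which occur are exactly
\begin{enumerate}
\item all real symmetric matrices, if $q\ge2$ is even;
\item all symmetric integer matrices, if $q$ is zero or odd and $\Psi_{k,q}\ne0$;
\item all symmetric integer matrices with even diagonal, if $q$ is zero or odd and $\Psi_{k,q}=0$.
\end{enumerate}
For $q=0$, $1$ and $3$, we have $\Psi_{k,q}\neq0$ if and only if $p+1$ is a power of two.
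\end{theorem}

For example, a Dehn twist of a solid torus in $\R^3$ changes the helicity of a form of unit flux by $1$. In $\R^{11}$, an orientation-preserving diffeomorphism between domains can change the helicity of a form with integer fluxes only by an even integer. In $\R^{31}$, odd changes are possible again.

Several of our tools come from earlier work. Integration over the compactified configuration space is the method of Bott and Taubes \cite{BT}, brought to helicity in \cite{CP}, and the role of the normal Euler form goes back to White \cite{Wh}. In odd codimension helicity turns out to be a Seifert form. For $k=0$ such forms were studied by Saeki, Tonkonog, Crowley and Skopenkov, and Fedorov, and their values on punctured manifolds with torsion-free $H_1$ are known; see \cite{CS,Fe}. The powers of two for $q\le1$ are those which appear when one changes the framing in the Kervaire form \cite{Br,JR}. For general $q$ we use the approach of Haefliger \cite{Ha} to the cohomology of pairs of points.

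Section~\ref{sec:normal} sets up the integrals, and Sections~\ref{sec:change}--\ref{sec:matrices} prove the three theorems in order. Two appendices contain the arguments with equivariant cohomology and the facts we need about $\Psi_{k,q}$.

\section{Relating helicity to the normal bundle}\label{sec:normal}

\subsection{Stokes' theorem on the configuration space}

Enlarge $M$ to a submanifold $\hM$ without boundary by adding a thin open collar. Diffeomorphisms and isotopies of $M$ extend to $\hM$ if the collar is thin enough. Let $C$ be obtained from $\hM\times\hM$ by replacing the diagonal with its bundle of normal directions. The boundary of $C$ is the unit tangent bundle $\pi\colon S\to\hM$, and $C$ is homotopy equivalent to its interior $\hM^2-\diag$. The map $g$ extends smoothly to $C$, with $g(x,v)=v$ on $S$. So the bilinear integral
\[
\Hel(\alpha,\beta)=\int_{M\times M}\alpha_x\wedge\beta_y\wedge g^*\omega
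\]
converges absolutely.

Exchanging $x$ and $y$ multiplies the orientation by $(-1)^n$ and $g^*\omega$ by $-1$. Commuting two $(k+1)$-forms contributes $(-1)^{k+1}$. Hence
\begin{equation}\label{symmetry}
\Hel(\beta,\alpha)=(-1)^{p+1}\Hel(\alpha,\beta).
\end{equation}
This proves Theorem~\ref{isotopy}(1).\footnote{This is the argument of \cite[\S6.1]{CP}. It gives vanishing when $k+n$ is odd; the proposition there is printed with the opposite parity.} \emph{From now on $p$ is odd.} Then $k+1\equiv n+1\equiv q \pmod 2$. Note that $\alpha\wedge\alpha=0$ if $q$ is odd (as $\alpha$ has odd degree) or zero (as $2k+2>n$).

Orient $S$ with the base first and the fiber last, and let $\pi_*$ be integration over the fiber. It commutes with $d$. For a form on $C$, we restrict to $S$ before applying $\pi_*$.

\begin{lemma}\label{stokes}
Let $\alpha$ and $\beta$ be Dirichlet forms on $M$ and let $\lambda$ be a smooth form on $C$, with degrees adding to $2n-1$. Then
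\[
\int_{M\times M}d(\alpha_x\wedge\beta_y\wedge\lambda)=(-1)^q\int_M\alpha\wedge\beta\wedge\pi_*\lambda .
\]
\end{lemma}

\begin{proof}
Suppose first that $\alpha$ and $\beta$ vanish near $\bdy M$. Then only $S$ contributes to Stokes' theorem, and on $S$ we have $\alpha_x\wedge\beta_y=\pi^*(\alpha\wedge\beta)$. In polar coordinates $y=\exp_x(\varrho v)$, the orientation of $C$ is $dx\wedge d\varrho\wedge dv$ and the outward normal is $-\bdy_\varrho$. So $\bdy C=(-1)^{n+1}S=(-1)^qS$.

In general, choose a smooth function $h\ge0$ with $h=0$ near $0$ and $h(t)=t$ for $t\ge1$. Pull $\alpha$ and $\beta$ back by the map of $M$ which is $(z,t)\mapsto(z,h(jt)/j)$ on a collar of $\bdy M$ and the identity elsewhere. The pullbacks vanish near $\bdy M$ because the forms are Dirichlet. As $j\to\infty$, they and their exterior derivatives converge boundedly almost everywhere, so the identity passes to the limit.
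\end{proof}

\subsection{The Euler form as a fiber integral}

\begin{lemma}\label{euler}
Let $B\times\R^m=T\oplus N$ be an oriented orthogonal splitting over a manifold $B$, with ranks $n$ and $q$. Let $\pi\colon S(T)\to B$ be the sphere bundle and $g\colon S(T)\to S^{m-1}$ the tautological map. Then $\pi_*g^*[\omega]$ is the Euler class $e(N)\in H^q(B;\Z)$, and the form $\pi_*g^*\omega$ is the Euler form of the induced connection on $N$.
\end{lemma}

\begin{proof}
This is clear for $q=0$, so let $q>0$. The coboundary of $[\omega]$ is the Thom class of $B\times\R^m$. Its restriction to $T$ is $e(N)$ times the Thom class of $T$. Integrating over the fibers of $T$ gives the first claim. (For odd $q$ no sign needs checking, since $2e(N)=0$.)

Both forms in the second claim are pulled back from $SO(m)$-invariant forms on the oriented Grassmannian. These are cohomologous by the first claim. On a compact symmetric space, a cohomology class contains only one invariant form, by Cartan's theorem. So the forms are equal.
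\end{proof}

\section{How does a diffeomorphism change helicity?}\label{sec:change}

Fix an orientation-preserving diffeomorphism $f\colon M\to M'$, and let $g_f(x,y)=g(f(x),f(y))$. This map is also smooth on $C$. We must compute the symmetric bilinear form
\[
\Delta_f(\alpha,\beta)=\Hel(\alpha',\beta')-\Hel(\alpha,\beta)=\int_{M\times M}\alpha_x\wedge\beta_y\wedge(g_f^*\omega-g^*\omega).
\]
By Lemma~\ref{euler}, $\pi_*(g_f^*\omega-g^*\omega)=\eps$.

\subsection{Forms without flux}

The Dirichlet forms compute $H^*(M,\bdy M;\R)$. So a closed Dirichlet form has zero fluxes exactly when it is $d\beta$ for a Dirichlet $k$-form $\beta$. If $\gamma$ is any closed Dirichlet $(k+1)$-form, Lemmas~\ref{stokes} and~\ref{euler} give
\begin{equation}\label{fluxless}
\Hel(d\beta,\gamma)=\int_M\beta\wedge\gamma\wedge e,
\qquad
\Delta_f(d\beta,\gamma)=\int_M\beta\wedge\gamma\wedge\eps .
\end{equation}
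We have dropped the sign $(-1)^q$ because $e=\eps=0$ for odd $q$.

\begin{proof}[Proof of Theorem~\ref{main}(3)]
If $\eps=0$, then \eqref{fluxless} shows that $\Delta_f$ descends to a symmetric form on $H^{k+1}(M,\bdy M;\R)$. The fluxes are coordinates on this space, and $c(f)$ is the matrix of the form.

Conversely, suppose that the change depends only on the fluxes. Then $\Delta_f(d\beta,d\beta)=0$ for all Dirichlet $\beta$. Polarizing gives $\int\beta\wedge d\beta_1\wedge\eps=0$ for all $k$-forms $\beta,\beta_1$ supported in the interior. Hence $d\beta_1\wedge\eps=0$ everywhere. The value of $d\beta_1$ at an interior point is arbitrary, and $(k+1)+q\le n$, so $\eps=0$.
\end{proof}

\subsection{A thickened sphere}

Formula \eqref{formula} can fail if the Euler class changes. Let $q\ge2$ be even. The standard $S^q\subset\R^m$ has trivial normal bundle, which splits both as $\R^{2k+1}\oplus\R^q$ and as $\R^{2k+1}\oplus TS^q$. Thickening along the first summand gives two embeddings of $S^q\times D^{2k+1}$, with normal Euler numbers $0$ and $\pm2$.

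Let $\alpha=d\beta$, where $\beta$ is pulled back from a form supported inside $D^{2k+1}$. Then $\alpha$ has no flux and $\alpha\wedge\alpha=0$. But by \eqref{fluxless} its helicity changes by $\pm2\int_{D^{2k+1}}\beta\wedge d\beta$, which need not vanish.

\subsection{The general formula}

The topological part of the change comes from the class
\[
D=g_f^*[\omega]-g^*[\omega]\in H^{2p}(C;\Z),
\]
which we try to extend across the diagonal.

A closed Dirichlet $(k+1)$-form $\alpha$ supported in an open set $U\subset\hM$ has a \emph{dual class} $a\in H_p(U;\R)$, defined by $\langle\gamma,a\rangle=\int_M\alpha\wedge\gamma$ for closed $p$-forms $\gamma$ on $U$. By Lefschetz duality, $H_p(M;\Z)$ modulo torsion has a basis $a_1,\dots,a_r$ such that $a=\sum\Phi_ia_i$ when $U=\hM$.

\begin{proposition}\label{extend}
Let $U,\tilde U\subset\hM$ be open, and suppose that $f^*e(N')=e(N)$ in $H^q(U\cap\tilde U;\Z)$. Then $D$ extends from $(U\times\tilde U)-\diag$ to a class $\mu\in H^{2p}(U\times\tilde U;\Z)$. For each such extension there is a form $\vartheta$ on $U\cap\tilde U$ with $d\vartheta=\eps$ such that
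\begin{equation}\label{bilinear}
\Delta_f(\alpha,\beta)=(-1)^q\langle\mu,a\times b\rangle+\int_M\alpha\wedge\beta\wedge\vartheta
\end{equation}
for all closed Dirichlet $(k+1)$-forms $\alpha,\beta$ supported in $U,\tilde U$, with dual classes $a,b$.
\end{proposition}

\begin{proof}
The diagonal meets $U\times\tilde U$ in a copy of $U\cap\tilde U$. The exact sequence of the pair and the Thom isomorphism give
\[
H^{2p}(U\times\tilde U;\Z)\longrightarrow H^{2p}\bigl((U\times\tilde U)-\diag;\Z\bigr)\xrightarrow{\ \pm\pi_*\ }H^q(U\cap\tilde U;\Z).
\]
By Lemma~\ref{euler}, $\pi_*D=f^*e(N')-e(N)=0$. So $\mu$ exists.

Represent $\mu$ by a closed form of the same name. On the part of $C$ over $U\times\tilde U$ we can write
\[
g_f^*\omega-g^*\omega=\mu+d\lambda,
\]
with $\lambda$ smooth up to $S$. Put $\vartheta=(-1)^q\pi_*\lambda$. On $S$ the form $\mu$ is pulled back from the base, so $\pi_*\mu=0$ and $d\vartheta=(-1)^q\eps=\eps$. By Lemma~\ref{stokes}, the term $d\lambda$ contributes $\int\alpha\wedge\beta\wedge\vartheta$ to $\Delta_f(\alpha,\beta)$. By the K\"unneth theorem, the term $\mu$ contributes $(-1)^{p(k+1)}\langle\mu,a\times b\rangle$, and this sign is $(-1)^q$.
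\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
We first check the cases in which the hypothesis is automatic, using standard facts from \cite{MS}. For $q=0$ both Euler classes are $1$. For odd $q$, the class $e(N)$ is the integral Bockstein of $w_{q-1}(N)$, and $w(N)=w(M)^{-1}$ does not depend on the embedding. For closed $M$ and $q>0$, both Euler classes vanish.

Now apply Proposition~\ref{extend} with $U=\tilde U=\hM$. This gives \eqref{formula} with the integers
\begin{equation}\label{cij}
c_{ij}=(-1)^q\langle\mu,a_i\times a_j\rangle .
\end{equation}
If $q$ is even, the other two terms of \eqref{bilinear} are symmetric in $\alpha$ and $\beta$, so $(c_{ij})$ is symmetric. If $q$ is odd, Lemma~\ref{equivariant} provides an extension $\mu$ which changes sign when the factors are exchanged. That exchange sends $a\times b$ to $-b\times a$, so this $\mu$ gives a symmetric matrix. Finally, $\alpha\wedge\alpha=0$ when $q$ is zero or odd.
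\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Represent the $a_i$ by two families of integral simplicial cycles in the interior of $M$, in general position. The two families meet in a complex of dimension at most $2p-n=q-1$. So they have open regular neighborhoods $U$ and $\tilde U$ with $H^q(U\cap\tilde U;\Z)=0$, and Proposition~\ref{extend} applies to every $f$.

Let $\eta_i$ and $\tilde\eta_i$ be closed forms with compact support in $U$ and $\tilde U$, dual to these cycles. Given $\alpha$, put $\eta=\sum\Phi_i\eta_i$ and $\tilde\eta=\sum\Phi_i\tilde\eta_i$. Then $\alpha=\eta+d\beta=\tilde\eta+d\tilde\beta$ with $\beta$ and $\tilde\beta$ Dirichlet, and
\[
\Delta_f(\alpha,\alpha)=\Delta_f(\eta,\tilde\eta)+\Delta_f(d\beta,\alpha)+\Delta_f(d\tilde\beta,\eta).
\]
By \eqref{fluxless} and \eqref{bilinear},
\begin{equation}\label{general}
\Hel(\alpha')-\Hel(\alpha)=\sum_{i,j}c_{ij}\Phi_i\Phi_j+\int_M\Bigl(\eta\wedge\tilde\eta\wedge\vartheta+(\beta\wedge\alpha+\tilde\beta\wedge\eta)\wedge\eps\Bigr).
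\end{equation}
Here the integers $c_{ij}$ are given by \eqref{cij}, evaluated on the chosen cycles, and $\vartheta$ is a primitive of $\eps$ on $U\cap\tilde U$. Neither depends on $\alpha$.
\end{proof}

\subsection{Computing with linking numbers}

Suppose that $q$ is odd and that $M$ has a unit normal field $\nu$. For small $\delta>0$, the map $g_\nu(x,y)=g(x,y+\delta\nu(y))$ is defined on the whole product, and it is homotopic to $g$ off the diagonal. So $g^*\omega=g_\nu^*\omega+d\lambda$ on $C$, and the proof of Proposition~\ref{extend} gives
\[
\Hel(\alpha)=-\sum_{i,j}\ell_{ij}\Phi_i\Phi_j,\qquad \ell_{ij}=\int_{a_i\times a_j}g_\nu^*\omega .
\]
The number $\ell_{ij}$ is the linking number of $a_i$ with the push-off of $a_j$. Thus helicity is the quadratic form of a Seifert matrix.

For a surface in $\R^3$, the sum $\ell_{ij}+\ell_{ji}$ is congruent mod $2$ to the intersection number $a_i\cdot a_j$. So helicity is nontrivial on every surface of positive genus, which extends the theorem of \cite{Ge} to surfaces with boundary. On a planar annulus it vanishes.

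\section{When is helicity an isotopy invariant?}\label{sec:isotopy}

\subsection{The change along an isotopy}

Let $f_t\colon M\to\R^m$, $t\in I=[0,1]$, be an isotopy starting at the inclusion. The normal spaces of the $f_t$ form a subbundle of the trivial bundle over $I\times M$. Let $\tilde e$ be its Euler form. The maps $g_{f_t}$ form a homotopy $\tilde g$, so
\[
g_{f_1}^*\omega-g^*\omega=d\int_0^1\iota_{\bdy_t}\tilde g^*\omega\,dt .
\]
Lemma~\ref{stokes}, and Lemma~\ref{euler} with $B=I\times M$, give
\begin{equation}\label{variation}
\Delta_{f_1}(\alpha,\beta)=\int_M\alpha\wedge\beta\wedge\vartheta,\qquad
\vartheta=\int_0^1\iota_{\bdy_t}\tilde e\,dt,\qquad d\vartheta=\eps .
\end{equation}
This is also valid for $k=-1$. In particular, helicity is continuous along an isotopy, and it is constant if $\alpha\wedge\alpha\equiv0$.

This proves the invariance in Theorem~\ref{isotopy}(2). For odd $q$, helicity depends only on the fluxes by \eqref{fluxless}. Nontriviality follows from the nonzero flux matrices which we construct in Section~\ref{crossing}.

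\subsection{Coiling a submanifold}

Let $q\ge2$ be even. We use the chart of the Grassmannian which assigns to $X\in\Hom(\R^n,\R^q)$ its graph. Let $X_1,\dots,X_q\in\R^n$ be the rows of $X$, and let $E$ be the universal Euler form in this chart. In Lemma~\ref{euler} we may write $g=(\xi,X\xi)/|(\xi,X\xi)|$ with $\xi\in S^{n-1}$. At $X=0$ we have $dg=(d\xi,dX\,\xi)$. So the value of $E$ at the origin is
\begin{equation}\label{E0}
E_0=b_0\,\mathbb E\bigl[(\xi\cdot dX_1)\wedge\dots\wedge(\xi\cdot dX_q)\bigr],\qquad b_0\ne0 .
\end{equation}
By homogeneity, we have taken the average $\mathbb E$ over a standard Gaussian vector $\xi\in\R^n$. We write
\[
K(v_1,\dots,v_q)=\mathbb E\prod_i(\xi\cdot v_i).
\]
By Wick's formula, $K$ is the sum over all pairings of the $v_i$ of the products of the paired inner products. It is therefore positive if all $v_i\cdot v_j$ are positive.

\begin{proof}[Proof of Theorem~\ref{isotopy}(3)]
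Forms with $\alpha\wedge\alpha\not\equiv0$ exist, since $k+1$ is even and $2k+2\le n$. (For $k=-1$, take $\alpha=1$ on a closed manifold.) Let $\alpha\wedge\alpha\ne0$ at an interior point $x_0$. Near $x_0$, $M$ is a graph over its tangent plane. Cutting off the graphing function is a $C^1$-small isotopy, so we may assume that $M$ agrees with $\R^n$ near $x_0$. By continuity, it is enough to produce arbitrarily large changes of both signs.

Let $\Theta$ be the primitive of $E$ given by the radial homotopy $(t,X)\mapsto tX$. If $u\colon\R^n\to\R^q$ is supported near $x_0$, the isotopy through the graphs of $tu$ has $\vartheta=(Du)^*\Theta$. We have $\Theta=\Theta_0+O(|X|^2)$, where $\Theta_0$ has linear coefficients and $d\Theta_0=E_0$.

Choose vectors $v_1,\dots,v_{q-1}\in\R^n$ with positive inner products, and put $\theta_i=v_i\cdot x$. For a generic choice,
\[
\alpha\wedge\alpha\wedge d\theta_1\wedge\dots\wedge d\theta_{q-1}=w\,dx\qquad\text{with } w(x_0)\ne0 .
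\]
Put $v_q=v_1+\dots+v_{q-1}$ and $\theta_q=\theta_1+\dots+\theta_{q-1}$. Let $\chi\ge0$ be a bump function supported in a small ball where $w\neq0$, and define
\[
u_j=\frac{\delta\chi}{j}\bigl(-\cos j\theta_1,\dots,-\cos j\theta_{q-1},\ \pm\sin j\theta_q\bigr).
\]
Its $C^1$ norm is $O(\delta)$, uniformly in $j$.

Let $Q(\theta)$ be the matrix with rows $v_i\sin\theta_i$ for $i<q$ and $\pm v_q\cos\theta_q$, viewed as a function on the torus $T^{q-1}$. Then $Du_j=\delta\chi\,Q(j\theta)+O(1/j)$. Up to bounded terms, the derivative of $Du_j$ comes from differentiating $Q(j\theta)$. Averaging over the fast variables, we find that the change in helicity divided by $j^{q-1}$ converges to
\begin{equation}\label{limit}
(2\pi)^{1-q}\int w(x)\,J(\delta\chi(x))\,dx,\qquad\text{where}\quad J(\delta)=\int_{T^{q-1}}(\delta Q)^*\Theta .
\end{equation}

Now $J(\delta)=\delta^q\int Q^*\Theta_0+O(\delta^{q+1})$. In this integral we may replace $\Theta_0$ by any other primitive of $E_0$. Using $-b_0\,\mathbb E[(\xi\cdot X_q)(\xi\cdot dX_1)\wedge\dots\wedge(\xi\cdot dX_{q-1})]$, we get
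\[
\int Q^*\Theta_0=\mp b_0K(v_1,\dots,v_q)\int_{T^{q-1}}\prod_{i=1}^q\cos\theta_i\,d\theta=\mp b_0K(v_1,\dots,v_q)\,\pi^{q-1}\ne0 .
\]
So for each small $\delta>0$ the limit \eqref{limit} is nonzero, and we can choose its sign. Letting $j\to\infty$ finishes the proof.
\end{proof}

\subsection{The ambient diffeomorphisms which preserve helicity}

Banchoff and White \cite{BW} showed that the writhe of a knot is invariant under orientation-preserving M\"obius transformations. Here is the corresponding statement for helicity, together with its converse.

\begin{corollary}\label{mobius}
Let $k\ge1$ be odd and $q\ge2$ even. Let $F$ be an orientation-preserving diffeomorphism between connected open subsets of $\R^m$. Then $F$ preserves the $(k,n,m)$-helicity of all forms on all submanifolds in its domain if and only if it is a M\"obius transformation.
\end{corollary}

\begin{proof}
Suppose that $F$ is a M\"obius transformation. The map $F\mapsto F^{-1}(\infty)$ fibers the orientation-preserving M\"obius group over $S^m$ with connected fibers, and $S^m-M$ is connected. So there is a path $F_t$ from the identity to $F$ which is finite on $M$. For each $t$, the orthogonal part of $DF_t$ identifies the normal bundles of $M$ and $F_t(M)$. It preserves the normal connections, which are conformally invariant. Hence the connection over $I\times M$ differs from the one pulled back from $M$ by a multiple of $dt$. The transgression formula gives $\tilde e=e+d(dt\wedge\zeta)$ for some form $\zeta$. Then $\vartheta$ in \eqref{variation} is exact, and helicity is preserved.

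Conversely, suppose that $F$ preserves helicity. By Theorem~\ref{main}(3), it preserves the Euler form of every small $n$-disk. After rigid motions, a given point and its image are the origin, and $DF(0)$ is diagonal with positive entries $l_1,\dots,l_m$, in any order we like. Let $\Lambda$ be its upper $n\times n$ block. Take a small piece of the graph of $\frac R2\bigl((v_1\cdot x)^2,\dots,(v_q\cdot x)^2\bigr)$, and put $\theta_i=v_i\cdot x$. By \eqref{E0}, at the origin
\begin{align*}
e&=b_0R^qK(v_1,\dots,v_q)\,d\theta_1\wedge\dots\wedge d\theta_q,\\
F^*e'&=b_0R^q\,l_{n+1}\cdots l_m\,K(\Lambda^{-1}v_1,\dots,\Lambda^{-1}v_q)\,d\theta_1\wedge\dots\wedge d\theta_q+O(R^{q-1}).
\end{align*}
The error term comes from the second derivative of $F$, which adds a term independent of $R$ to the Hessian of the image.

The leading coefficients agree for independent $v_i$, hence for all $v_i$. Taking $v_1=\dots=v_q=v$ shows that $|\Lambda^{-1}v|/|v|$ is constant, so $l_1=\dots=l_n$. The order was arbitrary, so all $l_i$ are equal. Thus $F$ is conformal, and it is a M\"obius transformation by Liouville's theorem.
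\end{proof}

\section{Which flux matrices occur?}\label{sec:matrices}

We regard $c(f)$ as the bilinear form on $H_p(M)$ with $c(a_i,a_j)=c_{ij}(f)$. It adds under composition. It is also compatible with restricting $f$ to an $n$-dimensional submanifold of $M$, as one sees by extending compactly supported forms by zero.

Until Section~\ref{even}, $q$ is zero or odd. Then $c(f)$ is an integer matrix by Theorem~\ref{main}(1). Since $\alpha\wedge\alpha=0$, it is the symmetric part of \eqref{cij} for any extension $\mu$.

\subsection{The parity of the diagonal}

Let $\PM$ be the bundle of tangent lines of $M$, with tautological line bundle $L$. The inclusion $TM\subset\R^m$ and the derivative $df$ define two nowhere zero sections of $\Hom(L,\R^m)$. Join them by a generic homotopy, and let $Z\subset I\times\PM$ be its zero set. This is a compact manifold of dimension $2k+1$, whose boundary lies over $\bdy M$.

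The series \eqref{psi} is symmetric in the $t_i$. We take the $t_i$ to be the Stiefel--Whitney roots of $N$, and $s=w_1(L)$. Since $w_1(N)=0$, the polynomial $\Psi_{k,q}$ then defines a class $\Psi(N,L)$ of degree $k$.

\begin{proposition}\label{parity}
If $a\in H_p(M;\Z)$ is dual mod $2$ to $u\in H^{k+1}(M,\bdy M;\F)$, then
\[
c(a,a)\equiv\langle u\,\Psi(N,L),[Z]\rangle\pmod2 .
\]
\end{proposition}

We prove this in Appendix~\ref{app:equivariant}. It shows that the diagonal of $c(f)$ is even when $\Psi_{k,q}=0$. If $a$ is the class of a closed submanifold $A$, the proposition becomes
\begin{equation}\label{parityA}
c(a,a)\equiv\langle\Psi(N,L),[Z_A]\rangle\pmod 2,
\end{equation}
where $Z_A$ is the zero set of any homotopy over $A$ which is transverse to zero.

\subsection{A twist which changes helicity by an odd number}

\begin{lemma}\label{odd}
If $\Psi_{k,q}\ne0$, there is a diffeomorphism $f\colon M\to M'$, where $M$ is a disk bundle over a closed connected oriented $p$-manifold $A$, such that $c([A],[A])$ is odd.
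\end{lemma}

\begin{proof}
First let $q=0$, so that $\Psi_{k,0}=s^k$ with $k$ odd. Let $M$ be a tubular neighborhood of $A=\RP^k\subset\R^{2k+1}$. The normal bundle of $A$ has rank $k+1>\dim A$, so it contains a copy of every line bundle. Let $f$ be the fiberwise reflection of the tautological line, followed by the reflection of a trivial line. Deform the identity linearly into each reflection in turn. Then $Z_A$ consists of two copies of $A$, with $L$ tautological on one and trivial on the other. So \eqref{parityA} equals $1$.

Now let $q$ be odd. By Lemma~\ref{base} there is a closed connected $k$-manifold $B$, with an oriented $q$-plane bundle $N_0$ and a line bundle $L_0$, such that
\[
w_1(B)=w_1(L_0),\qquad\langle\Psi(N_0,L_0),[B]\rangle=1 .
\]
Let $A$ be the unit sphere bundle of $\Hom(L_0,L_0\oplus N_0)=\R\oplus(N_0\otimes L_0)$. It is closed and connected, of dimension $p$. Its tangent bundle is stably $TB\oplus(N_0\otimes L_0)$, so it is orientable.

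Since $\dim B=k$, the bundle $TB\oplus(N_0\otimes L_0)\oplus L_0\oplus N_0$ has a stable inverse $\nu$ of rank $k$. Embed $A$ in $\R^{2p+1}$. Its normal bundle is stably isomorphic to the pullback of $\nu\oplus L_0\oplus N_0$. Both have rank $p+1>\dim A$, so they are isomorphic.

Let $M$ be a thin disk bundle in $\nu\oplus L_0$. Its normal bundle along $A$ is $N_0$, so it is orientable. On the fiber over $x\in A$, define $f$ to be the identity on $\nu$ and the injection $x\colon L_0\to L_0\oplus N_0$ on $L_0$. Let $M'=f(M)$, oriented by $f$.

Along $A$, the linear homotopy from the inclusion to $df$ is the identity on $TA\oplus\nu$, and is $(1-t)(1,0)+tx$ on $L_0$. It has a kernel only when $t=1/2$ and $x=(-1,0)$, and the kernel is then $L_0$. These zeros are transverse: moving the line accounts for the directions $TA\oplus\nu$, and moving $(t,x)$ accounts for $L_0\oplus N_0$. So $Z_A=B$, with $L=L_0$ and $N=N_0$, and \eqref{parityA} equals $1$.
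\end{proof}

\subsection{Changing crossings}\label{crossing}

\begin{proof}[Proof of Theorem~\ref{realize}(2) and (3)]
We have seen that no other matrices occur. Given a matrix $(c_{ij})$ of the allowed kind, let $M$ be a disjoint union of disk bundles over manifolds $A_1,\dots,A_r$. If $c_{ii}$ is odd, use the bundle and map of Lemma~\ref{odd}. If $c_{ii}$ is even, use the identity of $S^p\times D^{k+1}$. The diagonal now has the right parity. It remains to show that we can add $\pm(E_{ij}+E_{ji})$ for any $i,j$, where $E_{ij}$ is the matrix unit.

Let $f_t$ be a regular homotopy from the inclusion of such a manifold to another embedding. Consider the map
\[
\sigma\colon I\times C\to\R^m,\qquad\sigma(t,x,y)=\frac{f_t(y)-f_t(x)}{|y-x|}.
\]
The class $D$ of $f_1$ is obtained by pulling back the generator of $H^m(\R^m,\R^m-0)$ by $\sigma$ and desuspending. Since each $f_t$ is an immersion, $\sigma$ has no zeros on $I\times S$. So this construction gives a class in $H^{2p}(C,S)=H^{2p}(\hM^2,\diag)$, and hence an extension $\mu$. Up to a fixed sign, $\langle\mu,[A_i]\times[A_j]\rangle$ is the signed number of zeros of $\sigma$ with $x\in A_i$ and $y\in A_j$.

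Push a finger from $A_i$ along an arc and pass it once, transversely, through $A_j$. This regular homotopy extends to sufficiently thin disk bundles, and ends in an embedding. It has one pair of zeros $(t,x,y)$ and $(t,y,x)$ on the cores. They have the same sign, because exchanging two $p$-dimensional factors and negating $\R^m$ both reverse orientation. Turning the fingertip over before it passes through $A_j$ reverses that sign. So we can add $\pm(E_{ij}+E_{ji})$, including when $i=j$.
\end{proof}

The last sentence of Theorem~\ref{realize} is proved in Lemma~\ref{values}.

\subsection{Even codimension}\label{even}

\begin{proof}[Proof of Theorem~\ref{realize}(1)]
Embed $V=S^{k+1}\times S^{k+1}$ as a hypersurface in $\R^{2k+3}$, with unit normal $\mathbf n$. Let $\gamma=(\gamma',\gamma'')$ embed $S^{q-1}$ in a small ball about the origin in $\R\times\R^{2q-2}$. Then
\[
(z,x)\mapsto\bigl(z+\gamma'(x)\mathbf n(z),\ \gamma''(x)\bigr)
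\]
embeds $V\times S^{q-1}$ in $\R^m$. Its normal vectors are $(\xi'\mathbf n,\xi'')$, where $(\xi',\xi'')$ is normal to $\gamma$. Since $d\mathbf n$ is tangent to $V$, its normal connection is pulled back from that of $\gamma$. The same is true along an isotopy of $\gamma$.

So the form $\vartheta$ of \eqref{variation} is pulled back from a form of top degree on $S^{q-1}$. It is closed, which gives $\eps=0$, and
\[
\Delta_f(\alpha,\beta)=\pm b\int_{V\times\mathrm{pt}}\alpha\wedge\beta,\qquad b=\int_{S^{q-1}}\vartheta .
\]
By Theorem~\ref{isotopy}(3) for $\gamma$, with $k=-1$ and $\alpha=1$, we can give $b$ any real value by a small isotopy supported in a small ball.

This block contains two $p$-manifolds, the products of the two factors of $V$ with $S^{q-1}$. On their classes, $c$ is $\pm b$ times the intersection form $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ of $V$. Take one block for each pair $i\le j$, and label its two $p$-manifolds $i$ and $j$. Join the blocks by ambient connected sums. Inside the result, join all pieces labelled $i$ by disjoint tubes, forming a connected oriented immersed manifold $A_i$. All of this can be done away from the supports of the isotopies. Choosing the numbers $b$ then prescribes every $c([A_i],[A_j])$.

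The $A_i$ meet themselves and each other in codimension $k+1\ge2$. So their classes form a basis for $H_p$ of their union. Let $M$ be a regular neighborhood of this union, and restrict $f$ to it.
\end{proof}

\section{Future directions}

In Theorem~\ref{realize} the manifold $M$ is allowed to vary. We have not determined the flux matrices of a \emph{fixed} manifold. For a domain in $\R^3$ this involves all of its re-embeddings, and seems to call for the methods of $3$-manifold topology.

For odd $q\ge5$, the condition $\Psi_{k,q}\ne0$ can be decided by a finite computation, and Lemma~\ref{values} gives simple necessary and sufficient tests which do not coincide. It would be interesting to express the condition directly in terms of the binary digits of $k$ and $q$.

\appendix

\section{The equivariant cohomology of pairs of points}\label{app:equivariant}

In this appendix $q$ is zero or odd. The group $G=\Z/2$ acts on $\hM^2$ and on $C$ by exchanging the points, and on $\R^m$ by $-1$. We write $H^*_G$ for Borel cohomology and $\Z^-$ for the integers with the sign action. The equivariant mod $2$ cohomology of the diagonal is $H^*(M\times\RP^\infty;\F)=H^*(M;\F)[s]$. Its normal bundle is $TM$ with $G$ acting by $-1$, which has mod $2$ Euler class
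\[
W=s^n+w_1(M)s^{n-1}+\dots+w_n(M).
\]
We have $S/G\simeq\PM$ and $H^*(\PM;\F)=H^*(M;\F)[s]/(W)$, with $s=w_1(L)$.

Since $m$ is odd, the Thom class of $\R^m$ lies in $H_G^m(\R^m,\R^m-0;\Z^-)$. Pull it back by the equivariant homotopy $(1-t)g+tg_f$ and desuspend. This gives a class $D_G\in H_G^{2p}(C;\Z^-)$ with underlying class $D$. On $\PM$ it is the desuspended relative Euler class of $\Hom(L,\R^m)$. Hence
\begin{equation}\label{dualZ}
\langle D_G\,z,[\PM]\rangle=\langle z,[Z]\rangle\qquad\text{for all }z\in H^*(\PM,\bdy\PM;\F).
\end{equation}

\begin{lemma}\label{equivariant}
The class $D_G$ extends to a class $\mu_G\in H^{2p}_G(\hM^2;\Z^-)$. In particular, $D$ has an integral extension $\mu$ which changes sign when the factors are exchanged.
\end{lemma}

\begin{proof}
The obstruction is the coboundary of $D_G$ in $H_G^m(\hM^2,\hM^2-\diag;\Z^-)$. If $q=0$, then $n=m$ is odd, and the Thom isomorphism identifies this group with $H^0(M;\Z)$. The obstruction is then the non-equivariant one, $\pi_*D=0$.

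If $q$ is odd, then $n$ is even, and the obstruction becomes a class $z$ in $H^q(M\times\RP^\infty;\Z^-)$. By exactness its image in $H_G^m(\hM^2;\Z^-)$ vanishes. Restricting to the diagonal gives $zW=0$ mod $2$. As $W$ is monic in $s$, the class $z$ vanishes mod $2$, so it is divisible by $2$. But this group is killed by $2$. Indeed, the twisted cochain complex of $\RP^\infty$ is $\Z\xrightarrow{2}\Z\xrightarrow{0}\Z\xrightarrow{2}\cdots$, on which multiplication by $2$ is null-homotopic. So $z=0$.
\end{proof}

From here on coefficients are in $\F$, and $\Sq$ is the total Steenrod square. We use two classical theorems.

\emph{Steenrod's theorem} \cite{Ha,SE}. The space $H_G^*(M^2)$ is spanned by transfers of non-equivariant classes and by classes $s^iP(\kappa)$, where $\kappa\in H^j(M)$. Transfers restrict to zero on the diagonal. The class $P(\kappa)$ has underlying class $\kappa\times\kappa$, and it restricts to $\sum_l s^{j-l}\Sq^l\kappa$ on the diagonal.

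\emph{Wu's formula} \cite{MS}. Let $X$ be a compact manifold and let $\Sq v(X)=w(X)$. Then $\langle\Sq z,[X]\rangle=\langle v(X)z,[X]\rangle$ for $z\in H^*(X,\bdy X)$. (The case with boundary follows by doubling.) Equivalently, $\langle z,[X]\rangle=\langle w(X)^{-1}\Sq z,[X]\rangle$.

\begin{proof}[Proof of Proposition~\ref{parity}]
Write $\mu_G$ mod $2$ as a transfer plus a sum of classes $s^{i}P(\kappa_l)$. Let $\kappa=\sum\kappa_l$, an inhomogeneous class. A transfer vanishes on $a\times a$, and so does a term with $i>0$. Hence
\[
c(a,a)\equiv\langle\mu,a\times a\rangle\equiv\langle\kappa,a\rangle=\langle\kappa u,[M]\rangle .
\]
Let $\rho(s)\in H^*(M)[s]$ be the restriction of $\mu_G$ to the diagonal. Setting $s=1$ gives $\rho(1)=\Sq\kappa$. Divide by $W$ to write $\rho=\rho_0+hW$, where $\rho_0$ has degree less than $n$ in $s$, and $h$ has total degree $q-1$. Since $W(1)=w(M)$, Wu's formula gives
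\begin{equation}\label{twoterms}
c(a,a)\equiv\langle w(M)^{-1}\rho_0(1)\Sq u,[M]\rangle+\langle h(1)\Sq u,[M]\rangle .
\end{equation}

We claim that the second term vanishes. If $q=0$, then $h=0$. If $q$ is odd, write $h=h_{q-1}+h_{q-2}s+\cdots$ with $h_j\in H^j(M)$. The class $\Sq u$ has no terms above $u^2$, so the second term is $\langle h_{q-1}u^2,[M]\rangle$. Because $\rho$ is the reduction of a class with coefficients in $\Z^-$, it is killed by the twisted Bockstein $\Sq^1+s$. As $n$ is even and $w_1(M)=0$, we have $\Sq^1W=0$, and $\Sq^1+s$ preserves the polynomials of degree less than $n$ in $s$. By uniqueness of division, $(\Sq^1+s)h=0$. The coefficient of $s$ in this equation says that $h_{q-1}=\Sq^1h_{q-2}$. So $h_{q-1}u^2=\Sq^1(h_{q-2}u^2)$, which vanishes on the oriented manifold $M$.

We turn to the first term of \eqref{twoterms}. Integration over the fibers of $\PM$ sends $s^l(1+s)^{-1}$ to $w(M)^{-1}$ whenever $0\le l<n$. Also $D_G=\rho_0$ on $\PM$. Using \eqref{dualZ}, we obtain
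\[
c(a,a)\equiv\langle D_G\,(1+s)^{-1}\Sq u,[\PM]\rangle=\langle(1+s)^{-1}\Sq u,[Z]\rangle .
\]

The normal bundle of $Z$ in $I\times\PM$ is the sum of $m$ copies of $L$. Therefore
\[
TZ\oplus\bigl((TM\oplus N)\otimes L\bigr)\cong TM\oplus(TM\otimes L),
\]
and $w(Z)=\prod_i(1+t_i)^{-1}(1+t_i+s)^{-1}$. For a class $t$ of degree one, $\Sq\phi(t)=(1+t)^{-1}$ by \eqref{identities} below. So $v(Z)=\prod_i\phi(t_i)\phi(t_i+s)$. Wu's formula on $Z$ now gives
\[
c(a,a)\equiv\langle\Sq(\phi(s)u),[Z]\rangle=\langle v(Z)\phi(s)u,[Z]\rangle=\langle u\,\Psi(N,L),[Z]\rangle. \qedhere
\]
\end{proof}

\section{The polynomial $\Psi_{k,q}$}

Put $Y(t)=t\phi(t)=t+t^2+t^4+\cdots$. This series is additive, and it satisfies $Y(t)^2+Y(t)=t$. If $t$ has degree one, then $\Sq Y(t)=Y(t+t^2)=t$ and $\Sq^1\phi(t)=Y(t)^2$. Hence
\begin{equation}\label{identities}
\Sq\phi(t)=(1+t)^{-1},\qquad\Sq^1\phi(t)=t\,Y(t)\,\phi(t).
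\end{equation}

\begin{lemma}\label{base}
Suppose that $q$ is odd and $\Psi_{k,q}\ne0$. Then there is a closed connected $k$-manifold $B$, with an oriented $q$-plane bundle $N_0$ and a line bundle $L_0$, such that $w_1(B)=w_1(L_0)$ and $\langle\Psi(N_0,L_0),[B]\rangle=1$.
\end{lemma}

\begin{proof}
By \eqref{identities}, the operation $\Sq^1$ multiplies the series \eqref{psi} by
\[
sY(s)+\sum_i\bigl(t_iY(t_i)+(t_i+s)Y(t_i+s)\bigr).
\]
Since $Y$ is additive and $\sum t_i=0$, this equals $(q+1)sY(s)=0$. So $\Sq^1\Psi=0$, where $\Psi=\Psi_{k,q}$.

Eliminate $t_q$, and choose a monomial $s^{d_0}t_1^{d_1}\cdots t_{q-1}^{d_{q-1}}$ which occurs in $s\Psi$. Let $B'=\prod_i\RP^{d_i}$, with tautological line bundles $L_0,\dots,L_{q-1}$. Put $L_q=L_1\otimes\dots\otimes L_{q-1}$ and $N_0=L_1\oplus\dots\oplus L_q$. Then $N_0$ is orientable, $\dim B'=k+1$, and $\langle s\Psi,[B']\rangle=1$.

Let $B$ be the zero set of a generic section of $\det TB'\otimes L_0$. Then $w_1(B)=s$, and by Wu's formula
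\[
\langle\Psi,[B]\rangle=\langle(w_1(B')+s)\Psi,[B']\rangle=\langle\Sq^1\Psi+s\Psi,[B']\rangle=1 .
\]
Some component of $B$ therefore has the required properties.
\end{proof}

\begin{lemma}\label{values}
For $q=0,1,3$, we have $\Psi_{k,q}\ne0$ if and only if $p+1$ is a power of two. For every $q$, we have $\Psi_{k,q}\ne0$ if $\binom nk$ is odd, and $\Psi_{k,q}=0$ if $k+2q+1$ has more than $2q+1$ ones in its binary expansion.
\end{lemma}

\begin{proof}
For $q=0$ the series \eqref{psi} is $\phi(s)$, and for $q=1$ it is $\phi(s)^2=\phi(s^2)$. The first claim follows in these cases.

In general, multiply \eqref{psi} by $s\prod t_i(t_i+s)$, which is nonzero for $q\ne1$. The result is $Y(s)\prod Y(t_i)Y(t_i+s)$. Each of its terms has a degree which is a sum of $2q+1$ powers of two. This proves the last claim.

For $q=3$ this result is the product of the seven nonzero linear combinations of $Y(s)$, $Y(t_1)$ and $Y(t_2)$. It is therefore the Moore determinant with rows $(Y(t),Y(t)^2,Y(t)^4)$, for $t=s,t_1,t_2$. Since $Y^2=Y+t$ and $Y^4=Y+t+t^2$, column operations change the rows to $(Y(t),t,t^2)$. This determinant is nonzero exactly in the degrees $2^j+3$ with $j\ge2$. So $\Psi_{k,3}\neq0$ exactly when $k+7=2^j+3$, that is, when $p+1=2^j$.

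Finally, set all $t_i=0$, which leaves $\phi(s)^{q+1}$. Since $\phi=1+s\phi^2$, the series $\phi$ is the Catalan series mod $2$. By Lagrange inversion, the coefficient of $s^k$ in $\phi^{q+1}$ is $\binom{n-1}{k}-\binom{n-1}{k-1}\equiv\binom nk$.
\end{proof}

\end{document}
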